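\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{The distribution of the Lasso:\\ A short proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

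\begin{document}
\maketitle

\begin{abstract}
Miolane and Montanari proved that, under a Gaussian design, the empirical distribution of the Lasso concentrates around a soft-thresholding law, uniformly over $\ell_p$ balls and over the regularization parameter. We give a short proof of their theorem, with a stronger tail bound.

The proof rests on one inequality. From the Lasso and its residual we build an explicit vector, of which the Lasso is exactly a soft-thresholded version. A change of variables shows that the density of this vector is at most $4\sqrt n$ times the standard Gaussian density, where $n$ is the sample size. No Gaussian comparison inequality or message passing algorithm is used, and the minimum of the cost is never computed.
\end{abstract}

\section{Introduction}

For a design matrix $X\in\R^{n\times N}$ and responses $y\in\R^n$, the Lasso \cite{Tib96} with parameter $\lambda>0$ is
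\begin{equation}\label{eq:lasso}
\wh\theta_\lambda=\arg\min_{\theta\in\R^N}\Big\{\frac1{2n}\|y-X\theta\|^2+\frac\lambda n\|\theta\|_1\Big\}.
\end{equation}
We work in the model $y=X\ts+\sigma z$, where $\sigma>0$, the entries of $X$ are i.i.d.\ $\cN(0,1/n)$, and $z\sim\cN(0,I_n)$ is independent of $X$.

Let $\eta(x;b)=\sign(x)(|x|-b)_+$. When $n$ and $N$ are proportional, $\wh\theta_\lambda$ behaves like $\eta(\ts+\tau_*g;\lambda\tau_*/\beta_*)$, with $g$ standard Gaussian and $(\tau_*,\beta_*)$ the solution of two scalar equations. The main theorem of Miolane and Montanari \cite{MM} makes this quantitative in Wasserstein distance, simultaneously for all $\lambda$ in an interval. Such uniformity is what one needs in order to choose $\lambda$ from the data.

Their proof reaches the minimizer through the minimum. Gordon's inequality compares the Lasso cost with an auxiliary cost. The minimum of the latter is shown to concentrate, and to increase when atypical vectors are imposed. A net then covers the range of $\lambda$, which requires regularity in $\lambda$ of both the cost and the scalar solution.

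We compute with the law of the minimizer instead. Writing $r=y-X\wh\theta_\lambda$, the optimality conditions give the identity
\[
\wh\theta_\lambda=\eta\Big(\ts+\wh\tau\,\bar g\,;\frac{\lambda\wh\tau}{\wh\beta}\Big),\qquad
\bar g=\frac{\wh\theta_\lambda-\ts}{\wh\tau}+\frac{X^\sT r}{\wh\beta},\qquad
\wh\tau^2=\sigma^2+\frac{\|\wh\theta_\lambda-\ts\|^2}{n},\qquad \wh\beta^2=\frac{\|r\|^2}{n}.
\]
After one more coordinate is appended to $\bar g$, its density can be written down. It is at most the standard Gaussian density times $4\sqrt n$ times an average of two Poisson probabilities. So any event that is exponentially unlikely for a Gaussian vector is exponentially unlikely for $\bar g$. The same computation bounds the speed at which $\bar g$ moves with $\lambda$, and this gives uniformity.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:results} states the results. Section~\ref{sec:strategy} deduces the main theorem from three statements. All remaining proofs are in the appendices.

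\section{Related work}\label{sec:related}

The limit law was first established by Bayati and Montanari \cite{BM}, for fixed $\lambda$, using approximate message passing. The proof in \cite{MM} uses Gordon's inequality \cite{Gor} in the convex form developed by Stojnic \cite{Sto} and by Thrampoulidis, Oymak and Hassibi \cite{TOH}. So do its extensions to correlated designs \cite{CMW} and to non-Gaussian entries \cite{HS}. We know of no earlier proof of the uniform theorem by another route. From this line of work we borrow the device of treating the noise as an extra column of the design. The map $\Psi_\lambda$ below encodes the optimality conditions of the auxiliary cost of \cite{TOH,MM}, and $\ts+\wh\tau\bar g$ is an oracle version of the debiased Lasso studied in \cite{MM,CMW}.

Closest to our method is the work of Zhou \cite{Zhou}. For a fixed design, he obtains the joint density of the Lasso and its subgradient from the optimality conditions, with the determinant of the active Gram matrix as Jacobian. Averaging such a formula over the design is a Kac--Rice computation. Maillard, Ben Arous and Biroli \cite{MBB} and Asgari, Montanari and Saeed \cite{AMS} use the Kac--Rice formula for smooth empirical risks, where the determinant is evaluated to exponential order by random matrix theory. The latter paper derives sharp asymptotics for convex problems in this way. In our case the expected determinant is elementary, and it nearly cancels the Jacobian of $\Psi_\lambda$. We have not found this cancellation, or Theorem~\ref{th:density}, in the literature.

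Two auxiliary arguments follow known patterns. We solve the scalar equations by minimizing over a Hilbert space, as in \cite{MRSY,BK}. The grouping of coordinates in Appendix~\ref{app:empirical} is the one used in \cite{MM}.

\section{Main results}\label{sec:results}

\subsection{Definitions}

Fix $\delta=n/N>0$, $p,\xi>0$ and $0<\lmin\le\lmax$. Set
\[
\cF_p(\xi)=\Big\{\theta\in\R^N:\ \frac1N\sum_{i=1}^N|\theta_i|^p\le\xi^p\Big\},\qquad a=\frac12+\frac1p .
\]
The letters $C,c$ denote positive constants that depend only on $\Omega=(\delta,\sigma,p,\xi,\lmin,\lmax)$ and may change between occurrences. We write $\wh\mu_{\theta}$ and $\wh\mu_{(\theta,\theta')}$ for the empirical distributions of the $\theta_i$ and of the pairs $(\theta_i,\theta'_i)$. The quadratic Wasserstein distance is $W_2$.

Let $(Z,\Theta)\sim\cN(0,1)\otimes\wh\mu_{\ts}$. The scalar equations are
\begin{equation}\label{eq:se}
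\tau^2=\sigma^2+\frac1\delta\E\Big[\big(\eta(\Theta+\tau Z;\lambda\tau/\beta)-\Theta\big)^2\Big],\qquad
\beta=\tau\Big(1-\frac1\delta\P\big(|\Theta+\tau Z|>\lambda\tau/\beta\big)\Big).
\end{equation}

\begin{proposition}\label{prop:scalar}
For $\ts\in\cF_p(\xi)$ and $\lambda\in[\lmin,\lmax]$, the system \eqref{eq:se} has exactly one solution $(\tau_*,\beta_*)$ in $(0,\infty)^2$. It satisfies $c\le\beta_*\le\tau_*\le C$.
\end{proposition}

This is known \cite{MM}, and Appendix~\ref{app:scalar} gives a short proof. Let $\mu^*_\lambda$ be the law of $\big(\eta(\Theta+\tau_*Z;\lambda\tau_*/\beta_*),\Theta\big)$.

For vectors of any length we use the normalized product $\ip{b}{b'}=b^\sT b'/n$ and norm $\|b\|_n=\|b\|/\sqrt n$. If $b\in\R^{N+1}$, then $\bar b$ denotes its first $N$ coordinates. The standard Gaussian measure on $\R^{N+1}$ is $\gamma$, and its density is $\varphi$.

\begin{definition}\label{def:state}
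A \emph{state} is a triple $(\theta,v,\beta)$ with $\theta\in\R^N$, $v\in\partial\|\theta\|_1$ and $\beta>0$. To a state we attach
\[
u=(\theta-\ts,\sigma\sqrt n)\in\R^{N+1},\qquad \tau=\|u\|_n\ge\sigma,\qquad \omega=u/\tau,
\]
and the unique $x\in\R^{N+1}$ such that $\bar x=\lambda v/\beta$ and $\ip xu=-\beta$. We put $\Psi_\lambda(\theta,v,\beta)=x+\omega$.
\end{definition}

The residual $r=y-X\wh\theta_\lambda$ is almost surely nonzero for all $\lambda$: it equals $y$ if $\wh\theta_\lambda=0$, and $X^\sT r\neq0$ otherwise. By optimality, $(\wh\theta_\lambda,X^\sT r/\lambda,\|r\|_n)$ is a state. We call it the \emph{Lasso state}, and write $\wh g_\lambda$ for its image under $\Psi_\lambda$. The matrix $G=(\sqrt nX,-z)$ has i.i.d.\ $\cN(0,1)$ entries, and for the Lasso state
\begin{equation}\label{eq:ghat}
Gu=-\sqrt n\,r,\qquad x=\frac{G^\sT r}{\|r\|},\qquad \wh g_\lambda=\frac u\tau-\frac{G^\sT Gu}{\|Gu\|}.
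\end{equation}

\subsection{Results}

\begin{theorem}\label{th:main}
There are $C,c>0$, depending only on $\Omega$, such that the following holds. For $\epsilon\in(0,\frac12]$ let
\[
Q(\epsilon)=\sup_{\ts\in\cF_p(\xi)}\P\Big(\sup_{\lambda\in[\lmin,\lmax]}W_2\big(\wh\mu_{(\wh\theta_\lambda,\ts)},\mu^*_\lambda\big)^2\ge\epsilon\Big).
\]
Then $Q(\epsilon)\le Ce^{-cN\epsilon}$ whenever $N\epsilon^{2+a}\ge C$. In particular, for all $\epsilon\in(0,\frac12]$,
\begin{equation}\label{eq:MM}
Q(\epsilon)\le C\epsilon^{-\max(1,a)-1}N^{(1/p-1)_+}\exp\big(-cN\epsilon^{2+a}\log(\epsilon)^{-2}\big).
\end{equation}
\end{theorem}

Inequality \eqref{eq:MM} is the main theorem of \cite{MM}. That paper also has results on $\ell_0$ balls and on the debiased Lasso, which we do not treat. The central step of our proof needs no assumption on the signal or on the dimensions.

\begin{theorem}\label{th:density}
For all $n,N\ge1$, $\sigma,\lambda>0$, $\ts\in\R^N$ and every Borel set $B\subset\R^{N+1}$,
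\[
\P(\wh g_\lambda\in B)\le4\sqrt n\,\gamma(B).
\]
\end{theorem}

Theorem~\ref{th:density} is proved in Appendix~\ref{app:density}.

\begin{remark}\label{rmk:tools}
Apart from calculus and elementary convex analysis, we use two standard facts.
\begin{itemize}
\item \emph{Gaussian concentration} \cite[Theorem 5.6]{BLM}. If $F$ is $L$-Lipschitz and $g$ is standard Gaussian, then $\P(F(g)\ge\E F(g)+t)\le e^{-t^2/(2L^2)}$ for $t\geq 0$.
\item \emph{The Lasso path} \cite[Lemmas 2--4 and Section 3]{Tib13}. Almost surely, for all $\lambda>0$, the minimizer \eqref{eq:lasso} is unique and the columns of $X$ indexed by its support are linearly independent. The map $\lambda\mapsto\wh\theta_\lambda$ is continuous and piecewise affine, with finitely many pieces.
\end{itemize}
\end{remark}

\section{Proof strategy}\label{sec:strategy}

We measure how far $g\in\R^{N+1}$ is from a typical Gaussian vector by
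\[
\Delta(g)=W_2\big(\wh\mu_{(\bar g,\ts)},\,\cN(0,1)\otimes\wh\mu_{\ts}\big)+\frac{|g_{N+1}|}{\sqrt N}.
\]
This function is $2/\sqrt N$-Lipschitz and does not depend on $\lambda$. We show that the Lasso is close to its prediction whenever $\Delta(\wh g_\lambda)$ is small, and that the whole curve $\lambda\mapsto\wh g_\lambda$ stays where $\Delta$ is small. In this section $\ts\in\cF_p(\xi)$ and $\lambda\in[\lmin,\lmax]$.

\subsection{Deterministic stability}

\begin{lemma}\label{lem:monotone}
Let $(\theta,v,\beta)$ and $(\theta',v',\beta')$ be states with images $g$ and $g'$ under $\Psi_\lambda$. Put $d=\|\omega-\omega'\|_n$. Then
\begin{equation}\label{eq:monotone}
(\beta-\beta')^2+\tfrac12(\beta\tau'+\beta'\tau)\,d^2\le\ip{g-g'}{\beta'u-\beta u'}.
\end{equation}
In particular $\Psi_\lambda$ is injective. Both claims hold for any $\ts\in\R^N$ and $\lambda>0$.
\end{lemma}

\begin{proof}
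The last coordinate of $u-u'$ vanishes, so monotonicity of the subdifferential gives
\[
0\le\lambda\ip{v-v'}{\theta-\theta'}=\ip{\beta x-\beta'x'}{u-u'}=-\beta^2-\beta'^2-\beta\ip x{u'}-\beta'\ip{x'}u .
\]
Since $x-x'=(g-g')-(\omega-\omega')$ and $1-\ip\omega{\omega'}=d^2/2$,
\[
\ip x{u'}=-\beta'+\ip{g-g'}{u'}+\tfrac12\tau'd^2,\qquad
\ip{x'}u=-\beta-\ip{g-g'}{u}+\tfrac12\tau d^2 .
\]
Substitution gives \eqref{eq:monotone}. If $g=g'$, then $\beta=\beta'$ and $\omega=\omega'$. The last coordinate of $\omega$ determines $\tau$, so $u=u'$. Finally $x=x'$, so $v=v'$.
\end{proof}

Appendix~\ref{app:stability} applies this inequality to a state built from $(\tau_*,\beta_*)$, with the following result.

\begin{proposition}\label{prop:stability}
There are constants $c_0,C_0>0$ such that every state whose image $g=\Psi_\lambda(\theta,v,\beta)$ has $\Delta(g)\le c_0$ satisfies $W_2(\wh\mu_{(\theta,\ts)},\mu^*_\lambda)\le C_0\Delta(g)$.
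\end{proposition}

\subsection{Gaussian domination along the path}

Theorem~\ref{th:density} extends to the whole path, at the cost of a polynomial factor.

\begin{proposition}\label{prop:path}
Let $B\subset\R^{N+1}$ be closed, and let $B^+$ be the set of points within Euclidean distance $1$ of $B$. Then
\[
\P\big(\exists\lambda\in[\lmin,\lmax]:\ \wh g_\lambda\in B\big)\le CN^C\gamma(B^+)+e^{-N/2}.
\]
\end{proposition}

The last ingredient concerns only an i.i.d.\ Gaussian sample.

\begin{lemma}\label{lem:empirical}
There is a constant $C_1$ such that $\int\Delta\,\de\gamma\le C_1\sqrt\epsilon$ whenever $\epsilon\in(0,\frac12]$ and $N\epsilon^{2+a}\ge1$.
\end{lemma}

These two statements are proved in Appendices~\ref{app:path} and~\ref{app:empirical}.

\subsection{Proof of Theorem~\ref{th:main}}

Choose a constant $\kappa\in(0,1]$ with $(C_1+3)\sqrt\kappa\le\min(c_0,1/C_0)$. Put $\epsilon_1=\kappa\epsilon$, and suppose first that $N\epsilon_1^{2+a}\ge1$. Let $B=\{\Delta\ge(C_1+3)\sqrt{\epsilon_1}\}$. If $\wh g_\lambda\notin B$, Proposition~\ref{prop:stability} gives $W_2(\wh\mu_{(\wh\theta_\lambda,\ts)},\mu^*_\lambda)^2<\epsilon$. (This distance is continuous in $\lambda$, by the uniqueness and the bounds in Proposition~\ref{prop:scalar}, so its supremum is attained.)

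Since $2/\sqrt N\le2\sqrt{\epsilon_1}$, we have $\Delta\ge(C_1+1)\sqrt{\epsilon_1}$ on $B^+$. Lemma~\ref{lem:empirical} and Gaussian concentration give $\gamma(B^+)\le e^{-N\epsilon_1/8}$. By Proposition~\ref{prop:path},
\[
Q(\epsilon)\le CN^Ce^{-N\epsilon_1/8}+e^{-N/2}\le Ce^{-cN\epsilon},
\]
where the factor $N^C$ is absorbed because $N\epsilon_1\ge N^{1-1/(2+a)}\ge\sqrt N$. This proves the first claim.

It also proves \eqref{eq:MM} in this range, since $\epsilon^{2+a}\log(\epsilon)^{-2}\le\epsilon/(\log2)^2$. If instead $N\epsilon_1^{2+a}<1$, the exponent in \eqref{eq:MM} is bounded by a constant, and the right-hand side exceeds $1$ for $C$ large enough. \qed

\appendix

\section{Study of the scalar problem: proof of Proposition~\ref{prop:scalar}}\label{app:scalar}

For a square-integrable function $W$ of $(Z,\Theta)$, with $L^2$ norm $\|W\|_2$, set
\[
\tau(W)=\sqrt{\sigma^2+\frac{\|W\|_2^2}\delta},\qquad \beta(W)=\tau(W)-\frac{\E[ZW]}\delta,\qquad
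J(W)=\frac12\beta(W)_+^2+\frac\lambda\delta\E\big[|\Theta+W|-|\Theta|\big].
\]
The functional $J$ is convex and continuous, and $J(0)=\sigma^2/2$.

\emph{A bound on the sublevel set.} Suppose $J(W)\le\sigma^2/2$. For any $M,R>0$ we have $|\Theta+W|-|\Theta|\ge|W|-2R-2|W|\one_{|\Theta|>R}$. The Markov and Cauchy--Schwarz inequalities then give
\[
\E|W|\le\frac{\delta\sigma^2}{2\lmin}+2R+2(\xi/R)^{p/2}\|W\|_2,\qquad
\E[ZW]\le M\,\E|W|+\|Z\one_{|Z|>M}\|_2\|W\|_2 .
\]
Choosing first $M$ and then $R$ large, we obtain $\E[ZW]\le C+\frac12\sqrt\delta\,\|W\|_2$. Hence $\beta(W)\ge\|W\|_2/(2\sqrt\delta)-C$. On the other hand $\frac12\beta(W)_+^2\le\sigma^2/2+\lmax\|W\|_2/\delta$. Therefore $\|W\|_2\le C$, and $J$ has a minimizer by weak compactness.

\emph{Minimizers are solutions.} Write $\tau=\tau(W)$ and $\beta=\beta(W)$. The function $W$ minimizes $J$ if and only if $\beta_+(Z-W/\tau)\in\lambda\,\partial|\Theta+W|$ almost surely. If $\beta\le0$, this forces $W=-\Theta$, whence $\E[ZW]=0$ and $\beta=\tau>0$, a contradiction. So the condition says that $\beta>0$ and $W=\eta(\Theta+\tau Z;\lambda\tau/\beta)-\Theta$. For any $W$ of this form, Gaussian integration by parts gives $\E[ZW]=\tau\P(|\Theta+\tau Z|>\lambda\tau/\beta)$. Thus minimizers of $J$ correspond one to one to solutions of \eqref{eq:se}.

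The minimizer is unique, because $\beta(\cdot)$ is strictly convex and is positive at every minimizer. The bound on the sublevel set gives $\tau_*\le C$, and $\beta_*\le\tau_*$ is clear from \eqref{eq:se}. Finally, if $\beta_*\le\sigma/2\le\tau_*/2$, the second equation yields
\[
\delta/2\le\P\big(|\Theta|/\sigma+|Z|>\lmin/\beta_*\big).
\]
Since $\E|\Theta|^p\le\xi^p$, Markov's inequality gives $\beta_*\ge c$. \qed

\section{Study of the map $\Psi_\lambda$: proof of Proposition~\ref{prop:stability}}\label{app:stability}

Write $\Delta=\Delta(g)$ and assume $\Delta\le1$. We compare the given state with the state
\[
\theta'=\eta(\ts+\tau_*\bar g;\lambda\tau_*/\beta_*),\qquad
v'=\frac{\beta_*}\lambda\Big(\bar g-\frac{w'}{\tau_*}\Big),\qquad \beta'=\beta_*,\qquad\text{where } w'=\theta'-\ts .
\]

\emph{The two images are close.} Let $I$ be uniform on $\{1,\dots,N\}$, and couple $(g_I,\ts_I)$ optimally with $(Z,\Theta)$. Let $W$ be the minimizer from Appendix~\ref{app:scalar}. Soft thresholding is $1$-Lipschitz and $\tau_*\le C$, so $\|w'_I-W\|_2\le C\Delta$. Together with $\|W\|_2\le C$, this gives
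\begin{equation}\label{eq:reference}
W_2(\wh\mu_{(\theta',\ts)},\mu^*_\lambda)\le C\Delta,\qquad |\tau'-\tau_*|\le C\Delta,\qquad
\big|\ip{\bar g}{w'}-(\tau_*-\beta_*)\big|\le C\Delta .
\end{equation}
By Definition~\ref{def:state}, $g'=\Psi_\lambda(\theta',v',\beta')$ satisfies
\[
\bar g'=\bar g+\Big(\frac1{\tau'}-\frac1{\tau_*}\Big)w',\qquad
\frac{\sigma g'_{N+1}}{\sqrt n}=\tau'-\beta_*-\ip{\bar g'}{w'} .
\]
Hence $h:=\|g-g'\|_n\le C\Delta$.

\emph{The two states are close.} Put $\rho=\|u-u'\|_n$. The last coordinates of $\omega$ and $\omega'$ show that $\sigma|1/\tau-1/\tau'|\le d$. As $\tau'\le C$,
\[
\rho\le\tau d+|\tau-\tau'|\le\tau d\,(1+\tau'/\sigma)\le C\tau d .
\]
The right-hand side of \eqref{eq:monotone} is at most
\[
h\big(\beta'\rho+\tau'|\beta-\beta'|\big)\le h\beta'\rho+(\beta-\beta')^2+h^2\tau'^2/4 .
\]
Since $\beta'\ge c$ and $\tau\ge\sigma$, we get $d^2\le C(hd+h^2)$, and so $d\le Ch$. It follows that $\rho\le C\tau h\le Ch(\tau'+\rho)$. For $c_0$ small enough this gives $\rho\le C\Delta$. We conclude with \eqref{eq:reference} and $W_2(\wh\mu_{(\theta,\ts)},\wh\mu_{(\theta',\ts)})\le\sqrt\delta\,\rho$. \qed

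\section{Study of the law of $\wh g_\lambda$: proof of Theorem~\ref{th:density}}\label{app:density}

We use the notation of Definition~\ref{def:state}, together with
\[
g=x+\omega,\qquad t=n\beta/\tau,\qquad P=I_{N+1}-\omega\omega^\sT/n .
\]
Thus $P$ is the orthogonal projection on $u^\perp$. For $T\subset\{1,\dots,N\}$, let $P_T$ be the corresponding principal submatrix and put $A_T=x_T^\sT P_T^{-1}x_T$. Note that $\det P_T=1-\|\omega_T\|^2/n\in[\sigma^2/\tau^2,1]$.

\subsection{The design seen from a fixed vector}

Fix a deterministic $\theta\in\R^N$, and hence $u$. Put $r=y-X\theta=-Gu/\sqrt n$ and $\tilde x=G^\sT r/\|r\|$. Then $-\ip{\tilde x}u=\|r\|_n$.

The matrix $GP$ is independent of $Gu$. Condition on $Gu$, and express $G$ in an orthonormal basis of $\R^n$ whose first element is $r/\|r\|$. The first row becomes $\tilde x$. It is an $\cN(0,P)$ vector minus $\chi\,u/\|u\|$, where $\chi=\|Gu\|/\|u\|$ is an independent chi variable with $n$ degrees of freedom. The other $n-1$ rows form a matrix $H$ with i.i.d.\ $\cN(0,P)$ rows, independent of $\tilde x$. Moreover $G^\sT G=\tilde x\tilde x^\sT+H^\sT H$. We draw two consequences.

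First, consider a point $x$ with $\beta=-\ip xu>0$. There $\chi=t/\sqrt n$ and $\|g\|^2=\|x\|^2-2t+n$. So the density of $\tilde x$ at $x$ is
\begin{equation}\label{eq:q}
q(x)=c_n\Big(\frac t{\sqrt n}\Big)^{n-1}\varphi(x)=c_n\Big(\frac t{\sqrt n}\Big)^{n-1}e^{n/2-t}\varphi(g),
\qquad c_n=\frac{\sqrt{2\pi}}{2^{n/2-1}\Gamma(n/2)} .
\end{equation}

Second, for $|T|=m\le n$,
\begin{equation}\label{eq:D}
D_T:=\E\big[\det(X_T^\sT X_T)\,\big|\,\tilde x=x\big]=\frac{(n-1)!}{n^m(n-m)!}\,\det P_T\,(n-m+A_T).
\end{equation}
This is trivial for $m=0$. Otherwise, conjugate $nX_T^\sT X_T=x_Tx_T^\sT+H_T^\sT H_T$ by $P_T^{-1/2}$ and by a rotation. The result is the Gram matrix of $m$ independent standard Gaussian vectors in $\R^{n-1}$, with $A_T$ added to its first diagonal entry. By Gram--Schmidt, the expected Gram determinant of $j$ such vectors is $(n-1)(n-2)\cdots(n-j)$. Expanding in the first entry, and using this for $j=m$ and $j=m-1$, gives \eqref{eq:D}.

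\subsection{The density of the Lasso state}\label{sec:KR}

Fix a sign pattern $s\in\{-1,0,1\}^N$ with support $S$ of size $k\le n$. States with $\sign\theta=s$ have $\theta_{S^c}=0$ and $v_S=s_S$. We parametrize them by $\beta$ and $\zeta=(\theta_S,\lambda v_{S^c})\in\R^N$. The formulas for $\theta,v,u,x,g$ make sense for all $(\zeta,\beta)\in\R^N\times(0,\infty)$.

The map $F(\zeta)=X^\sT(y-X\theta)-\lambda v$ is affine. Its determinant has absolute value $\det(X_S^\sT X_S)$, which is almost surely nonzero. Let $\zeta_s$ be the zero of $F$, let $\beta(\zeta)=\|y-X\theta\|_n$, and put $\beta_s=\beta(\zeta_s)$. If $\sign\wh\theta_\lambda=s$, the Lasso state has coordinates $(\zeta_s,\beta_s)$. We claim that, for every Borel function $f\ge0$ on $\R^N\times(0,\infty)$, extended by zero to $\beta=0$,
\begin{equation}\label{eq:KR}
\E f(\zeta_s,\beta_s)\le\frac{\sqrt n}\sigma\int f(\zeta,\beta)\,\beta^{-N}q(x)\,D_S\;\de\zeta\,\de\beta .
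\end{equation}

It is enough to treat $f$ continuous with compact support. Let $K_h$ be the uniform probability density on the centered ball of radius $h$ in $\R^N$. Since $F$ is affine and invertible,
\begin{equation}\label{eq:kernel}
f(\zeta_s,\beta_s)=\lim_{h\to0}\ \det(X_S^\sT X_S)\int f\big(\zeta,\beta(\zeta)\big)K_h\big(F(\zeta)\big)\,\de\zeta .
\end{equation}
For fixed $\zeta$, the pair $\big(X^\sT(y-X\theta),\beta(\zeta)\big)$ is the image of $\tilde x$ under the map $x\mapsto(\beta\bar x,\beta)$, where $\beta=-\ip xu$. This map has Jacobian $\sigma\beta^N/\sqrt n$, so the pair has density $(\sqrt n/\sigma)\beta^{-N}q(x)$.

The expectation of the expression under the limit in \eqref{eq:kernel} is therefore the right-hand side of \eqref{eq:KR}, with $q(x)D_S$ averaged over the values of $\beta\bar x$ within distance $h$ of $\lambda v$. By \eqref{eq:q} and \eqref{eq:D}, $q(x)D_S$ is continuous in $(u,x)$. The averages thus converge uniformly on the support of $f$, and Fatou's lemma gives \eqref{eq:KR}.

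\subsection{The change of variables}\label{sec:jacobian}

We compute the Jacobian of $(\zeta,\beta)\mapsto g$. Replacing $\zeta_{S^c}$ by $x_{S^c}=\zeta_{S^c}/\beta$ contributes a factor $\beta^{k-N}$. In the coordinates $(\theta_S,x_{S^c},\beta)$ we have $\de\omega=P\,\de u/\tau$, and $\de g_{S^c}$ equals $\de x_{S^c}$ plus terms in $\de\theta_S$. Differentiating $g_S=\omega_S+\lambda s_S/\beta$ and $u^\sT g=n(\tau-\beta)$ gives
\[
\de g_S=\frac{P_S}\tau\,\de\theta_S-\frac{x_S}\beta\,\de\beta,\qquad
u^\sT\de g=-x_S^\sT\de\theta_S-n\,\de\beta .
\]
Using the row $u^\sT\de g$ in place of $\de g_{N+1}$ multiplies the determinant by $\sigma\sqrt n$. By the Schur complement formula, the absolute value of the Jacobian is
\begin{equation}\label{eq:jac}
\frac{\beta^{k-N}}{\sigma\sqrt n}\;n\det\Big(\frac{P_S}\tau+\frac{x_Sx_S^\sT}{n\beta}\Big)
=\frac{\sqrt n}\sigma\,\beta^{k-N}\tau^{-k}\det P_S\;\frac{t+A_S}t .
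\end{equation}

Now divide the density in \eqref{eq:KR} by \eqref{eq:jac}, using \eqref{eq:q}, \eqref{eq:D} and $\tau/\beta=n/t$. The determinants cancel, and the quotient is
\begin{equation}\label{eq:ratio}
\varphi(g)\cdot L_n\cdot\frac{e^{-t}t^{n-k}}{(n-k)!}\,\frac{n-k+A_S}{t+A_S},
\qquad L_n=\frac{c_n\,(n-1)!\,e^{n/2}}{n^{(n-1)/2}} .
\end{equation}
Write $\pi_j=e^{-t}t^j/j!$ for the Poisson probabilities, with $\pi_{-1}=0$. The last two factors of \eqref{eq:ratio} combine to
\[
\frac{t\,\pi_{n-k-1}+A_S\,\pi_{n-k}}{t+A_S}\le1 .
\]
Stirling's bounds $\Gamma(b)\ge\sqrt{2\pi}\,b^{b-1/2}e^{-b}$ and $n!\le e\,n^{n+1/2}e^{-n}$ give $L_n\le\sqrt2\,e^nn!/n^n\le4\sqrt n$.

Let $U_s$ be the image under $\Psi_\lambda$ of the states with $\sign\theta=s$. By Lemma~\ref{lem:monotone}, $\Psi_\lambda$ is injective, so the change of variables formula applies:
\[
\P\big(\sign\wh\theta_\lambda=s,\ \wh g_\lambda\in B\big)\le4\sqrt n\,\gamma(B\cap U_s).
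\]
Injectivity also shows that the sets $U_s$ are disjoint. Summing over $s$ proves Theorem~\ref{th:density}. \qed

\section{Uniform control over $\lambda$: proof of Proposition~\ref{prop:path}}\label{app:path}

Let $S$ be the support of $\wh\theta_\lambda$ and let $T_\lambda=\tr\big((X_S^\sT X_S)^{-1}\big)$, with $T_\lambda=0$ if $S$ is empty. This quantity controls the speed of the path. It can be inserted in Theorem~\ref{th:density} at polynomial cost.

\begin{lemma}\label{lem:weighted}
For every Borel set $B$, with $\tau$ and $\beta$ those of the Lasso state,
\[
\E\Big[\frac{\one_B(\wh g_\lambda)\,T_\lambda}{\tau^2(1+\beta^2/\lambda^2)}\Big]\le\frac{4n^{5/2}}{\sigma^2}\,\gamma(B).
\]
\end{lemma}

\begin{proof}
Fix $s\ne0$ and multiply both sides of \eqref{eq:kernel} by $\tr\big((X_S^\sT X_S)^{-1}\big)$. By Cramer's rule, the determinant becomes $\sum_{j\in S}\det(X_{S\setminus j}^\sT X_{S\setminus j})$. The argument of Section~\ref{sec:KR} then gives \eqref{eq:KR} with this trace inserted on the left, and with $\sum_{j\in S}D_{S\setminus j}$ in place of $D_S$ on the right.

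The formula $A_T=\max_b\{2b^\sT x_T-b^\sT P_Tb\}$ shows that $A_{S\setminus j}\le A_S$. Since $P_S\preceq I$, we also have $A_S\ge\|x_S\|^2\ge\lambda^2/\beta^2$. By \eqref{eq:D},
\[
\frac{D_{S\setminus j}}{D_S}=\frac n{n-k+1}\,\frac{\det P_{S\setminus j}}{\det P_S}\,\frac{n-k+1+A_{S\setminus j}}{n-k+A_S}
\le n\,\frac{\tau^2}{\sigma^2}\Big(1+\frac{\beta^2}{\lambda^2}\Big).
\]
Sum over the $k\le n$ values of $j$, and conclude as in Section~\ref{sec:jacobian}.
\end{proof}

By Gaussian concentration, the event $\mathcal E=\{\|G\|_F\le\sqrt{n(N+1)}+\sqrt N\}$ has probability at least $1-e^{-N/2}$. We claim that on $\mathcal E$, for all but finitely many $\lambda\in[\lmin,\lmax]$,
\begin{equation}\label{eq:speed}
\Big\|\frac{\de\wh g_\lambda}{\de\lambda}\Big\|\le CN^C\,\frac{T_\lambda}{\tau^2(1+\beta^2/\lambda^2)} .
\end{equation}

Comparing the costs of $\wh\theta_\lambda$ and $\ts$ gives $\|\wh\theta_\lambda\|_1\le\|\ts\|_1+\sigma^2\|z\|^2/(2\lambda)$. Also $\|\ts\|_1\le\xi N^{1+1/p}$. Hence $\tau$ and $\beta=\|Gu\|/n$ are at most $CN^C$ on $\mathcal E$.

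Consider an open interval of $\lambda$ on which the sign pattern $s$ is constant. If $s=0$, then $\wh g_\lambda$ is constant by \eqref{eq:ghat}. Otherwise $X_S^\sT r=\lambda s_S$, which has two consequences:
\[
\Big\|\frac{\de u}{\de\lambda}\Big\|=\big\|(X_S^\sT X_S)^{-1}s_S\big\|\le\sqrt n\,T_\lambda,\qquad
\lambda\le\|X^\sT r\|\le\frac{\|G\|_F\|Gu\|}n .
\]
Differentiating \eqref{eq:ghat}, we obtain
\[
\Big\|\frac{\de\wh g_\lambda}{\de\lambda}\Big\|\le\Big(\frac1\tau+\frac{\|G\|_F^2}{\|Gu\|}\Big)\Big\|\frac{\de u}{\de\lambda}\Big\|
\le\Big(\frac1\sigma+\frac{\|G\|_F^3}{n\lmin}\Big)\sqrt n\,T_\lambda .
\]
This proves \eqref{eq:speed}.

The curve $\lambda\mapsto\wh g_\lambda$ is continuous and piecewise smooth. If it meets $B$, then either it starts in $B^+$ or it travels a length at least $1$ inside $B^+$. Therefore
\[
\P\big(\mathcal E\cap\{\exists\lambda:\wh g_\lambda\in B\}\big)\le\P(\wh g_{\lmin}\in B^+)
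+\int_{\lmin}^{\lmax}\E\Big[\one_{\mathcal E}\,\one_{B^+}(\wh g_\lambda)\Big\|\frac{\de\wh g_\lambda}{\de\lambda}\Big\|\Big]\de\lambda .
\]
By Theorem~\ref{th:density}, \eqref{eq:speed} and Lemma~\ref{lem:weighted}, the right-hand side is at most $CN^C\gamma(B^+)$. \qed

\section{The empirical distribution of a Gaussian sample: proof of Lemma~\ref{lem:empirical}}\label{app:empirical}

Let $g\sim\gamma$. For a nonempty set $I$ of indices, let $\nu_I$ be the empirical law of $(g_i)_{i\in I}$ and $F_I$ its distribution function. Let $\Phi$ be the distribution function of $\cN(0,1)$. For real $b\le b'$ we have $(b-b')^2\le4\int_b^{b'}|x|\,\de x$. Applying this under the quantile coupling gives
\[
\E\,W_2\big(\nu_I,\cN(0,1)\big)^2\le4\int|x|\,\E|F_I(x)-\Phi(x)|\,\de x
\le\frac4{\sqrt{|I|}}\int|x|\sqrt{\Phi(x)(1-\Phi(x))}\,\de x\le\frac C{\sqrt{|I|}} .
\]

Cut $[-\epsilon^{-1/p},\epsilon^{-1/p}]$ into $m\le3\epsilon^{-a}$ intervals of length at most $\sqrt\epsilon$. Group the indices $i\le N$ into blocks according to the interval that contains $\ts_i$. At most $N\xi^p\epsilon$ indices remain, and each of them forms a block of its own.

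Pick a block $I$ with probability $|I|/N$. Given $I$, pick $i$ uniformly in $I$, couple $g_i$ optimally with $Z\sim\cN(0,1)$, and pick $i'$ uniformly in $I$, independently of $(i,Z)$. Then $(g_i,\ts_i)$ has law $\wh\mu_{(\bar g,\ts)}$ and $(Z,\ts_{i'})$ has law $\cN(0,1)\otimes\wh\mu_{\ts}$. Moreover $(\ts_i-\ts_{i'})^2\le\epsilon$. Hence
\[
\E\,W_2\big(\wh\mu_{(\bar g,\ts)},\cN(0,1)\otimes\wh\mu_{\ts}\big)^2\le\epsilon+\frac CN\sum_I\sqrt{|I|}
\le\epsilon+C\Big(\xi^p\epsilon+\sqrt{m/N}\Big)\le C\epsilon,
\]
where the last step uses $N\epsilon^{2+a}\ge1$. The lemma follows, since $\E|g_{N+1}|/\sqrt N\le\sqrt\epsilon$. \qed

\end{document}
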